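\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{charter}
\usepackage[round]{natbib}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Revealed Social Networks by a Shortest Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear-in-means model explains an agent's choice as a mixture of an ideal point and the choices of their peers. Chambers, Masatlioglu, and Turansick characterize the data that this model can generate when groups vary. Their proof rests on the theory of unbounded polyhedra. We give a short, self-contained proof of the full characterization. For each agent, we build one polytope from the data and take its shortest vector. If that vector is zero, we read off an ideal point. Otherwise, the vector is itself a violation of the revealed preference test. The proof invokes no separation theorem and no theorem of the alternative, and it does not need finitely generated cones to be closed. The same argument characterizes the Luce and uniform versions of the model.
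\end{abstract}

\section{Introduction}

A person often behaves differently in different company. The linear-in-means model, in the tradition of \citet{manski}, attributes this to a compromise between what the person wants and what their peers do. Agent $i$'s choice in group $N$ is
\[
p_i^N=\pi_i^N(i)v_i+\sum_{j\in N\setminus i}\pi_i^N(j)p_j^N,
\]
where the ideal point $v_i$ and the weights $\pi_i^N$ are hidden from the analyst. \citet{cmt}, henceforth CMT, determine which choices can be explained in this way. Their Theorem 1 says that the model fails exactly when, for some agent, one can pick a direction in each group that sets the agent apart from their peers, in such a way that the directions add up to a strictly negative vector. The purpose of this paper is to give a simpler proof of that theorem.

The hard part is to produce the directions when no ideal point fits. CMT do so in four steps. They first show that the ideal points compatible with one group form a polyhedron, using Theorem 19.3 of \citet{rockafellar}. They then strongly separate a product of polyhedra from a diagonal, using his Corollary 19.3.3 and Theorem 11.1. Next, they normalize the separating vectors by repeated shifts and a limit argument. A second limit argument turns the result into the inequalities of their test.

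We replace these four steps with one minimization. Each inequality in the test asks for a positive or non-negative inner product with a vector read from the data. Some of the weak inequalities cancel each other and so can only hold with equality. We project their vectors away, and take the shortest point in the convex hull of the remaining vectors. If that point is non-zero, it satisfies all of the inequalities with no further adjustment. If it is zero, its convex weights contain an ideal point. The only fact from topology that we use is that a continuous function on a compact set has a minimum. The complete proof is in Appendices \ref{app:prelim} and \ref{app:main} and takes about a page.

Section \ref{sec:model} sets up the model. Section \ref{sec:results} states the theorem and describes the construction. Section \ref{sec:ext} applies the construction to the Luce and uniform models. Section \ref{sec:lit} discusses earlier work, including the sources of the ideas we use.

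\section{Model and Preliminaries}\label{sec:model}

The framework is that of CMT, and we keep their notation and terminology.

\subsection{Preliminaries and Notation}

There is a finite set $\mathcal A$ of agents and a non-empty finite set $X$ of alternatives. The analyst observes a collection $\mathcal N$ of non-empty subsets of $\mathcal A$, called groups. We write $\mathcal N_i$ for the observed groups that contain agent $i$, and take it to be non-empty.\footnote{An agent who is in no group places no restriction on any of the three conditions in Theorem \ref{thm:main}. Finiteness of the family of groups is implicit in CMT, whose test sums over groups.} A dataset $\{p^N\}_{N\in\mathcal N}$ lists a probability distribution $p_i^N\in\Delta(X)$ for every $N\in\mathcal N$ and $i\in N$. The vector $\mathbf 1_x\in\mathbb R^X$ is the indicator of $x$, and $z\ll0$ means that all coordinates of $z$ are negative.

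\subsection{The Model}

\begin{definition}
A dataset is \textbf{consistent} with the general linear-in-means model (GLM) if each agent $i$ has an ideal point $v_i\in\Delta(X)$ such that, for every $N\in\mathcal N_i$,
\begin{equation}\label{eq:lim}
p_i^N=\pi_i^N(i)v_i+\sum_{j\in N\setminus i}\pi_i^N(j)p_j^N
\end{equation}
for some $\pi_i^N\in\Delta(N)$ with $\pi_i^N(i)>0$.
\end{definition}

The weights may change freely from one group to the next. Only the ideal point links an agent's groups.

\section{Results}\label{sec:results}

\subsection{The General Model}

CMT give a geometric test and a linear test. The geometric test uses the sets
\[
co^{-1}(\Delta(p^N),p_i^N)=\Big\{v\in\Delta(X)\ \Big|\ v=\sum_{j\in N}\gamma_jp_j^N,\ \ \sum_{j\in N}\gamma_j=1,\ \ \gamma_j\le0\text{ for }j\in N\setminus i\Big\}.
\]
The linear test rules out the following pattern.

\begin{definition}\label{def:viol}
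A \textbf{violation} for agent $i$ is a family $b=\{b^N\}_{N\in\mathcal N_i}$ of vectors in $\mathbb R^X$ with three properties.
\begin{enumerate}
\item (Alignment) $b^N\cdot p_i^N>0$ for all $N\in\mathcal N_i$.
\item (Differentiation) $b^N\cdot(p_i^N-p_j^N)\ge0$ for all $N\in\mathcal N_i$ and $j\in N\setminus i$.
\item (Negative sum) $\sum_{N\in\mathcal N_i}b^N\ll0$.
\end{enumerate}
The dataset \textbf{consistently differentiates} agent $i$ if there is no violation for $i$.
\end{definition}

\begin{theorem}[CMT, Theorem 1]\label{thm:main}
Every dataset satisfies all or none of the following conditions.
\begin{enumerate}
\item It is consistent with GLM.
\item $\bigcap_{N\in\mathcal N_i}co^{-1}(\Delta(p^N),p_i^N)\ne\varnothing$ for every $i\in\mathcal A$.
\item It consistently differentiates every $i\in\mathcal A$.
\end{enumerate}
\end{theorem}

Proofs are collected in the appendix. Conditions (1) and (2) differ by a change of variables, and they imply (3) in one line. We now describe the construction that gives the converse.

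Fix $i$. We work in the space $E=(\mathbb R^X)^{\mathcal N_i}$, whose elements have one block for each of $i$'s groups, with inner product $\langle b,y\rangle=\sum_Nb^N\cdot y^N$. The three properties of a violation correspond to three kinds of vectors in $E$.
\begin{itemize}
\item For $N\in\mathcal N_i$, the vector $a_N$ has $p_i^N$ in block $N$ and zero elsewhere.
\item For $N\in\mathcal N_i$ and $j\in N\setminus i$, the vector $d_{N,j}$ has $p_i^N-p_j^N$ in block $N$ and zero elsewhere.
\item For $x\in X$, the vector $c_x$ has $-\mathbf 1_x$ in every block.
\end{itemize}
Let $D$ be the set of all $d_{N,j}$. A violation is precisely a vector $b\in E$ with
\begin{equation}\label{eq:viol}
\langle b,a_N\rangle>0,\qquad\langle b,d\rangle\ge0,\qquad\langle b,c_x\rangle>0\qquad\text{for all }N\in\mathcal N_i,\ d\in D,\ x\in X.
\end{equation}
Let $K$ be the set of non-negative combinations of vectors in $D$, including $0$, and put
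\begin{equation}\label{eq:P}
L=K\cap(-K),\qquad P=\operatorname{conv}\big(\{a_N\}_{N\in\mathcal N_i}\cup\{c_x\}_{x\in X}\cup(D\setminus L)\big).
\end{equation}
The set $L$ is a linear subspace, because it contains $0$ and is closed under addition, non-negative scaling, and change of sign. The proof takes the shortest vector in the orthogonal projection of $P$ onto $L^\perp$.

The subspace $L$ has a behavioral meaning. We have $d_{N,j}\in L$ exactly when some non-negative combination of the differences $p_i^N-p_m^N$, $m\in N\setminus i$, vanishes and has positive weight on $m=j$. Equivalently, $i$'s choice in $N$ can be reproduced by a mixture of peers that includes $j$. No vector satisfying differentiation can strictly distinguish $i$ from such a peer. If $i$'s choice is never a mixture of the choices of their peers, then $L=\{0\}$ and there is nothing to project.

\begin{example}
We borrow CMT's three students, Ann, Ben, and Can, and let $X=\{x,y\}$. In group $N$, Ann chooses $(1,0)$ and Ben chooses $(0,1)$. In group $M$, Ann chooses $(0,1)$ and Can chooses $(1,0)$. For Ann we have $L=\{0\}$. Consider the point
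\[
b=0.3\,(a_N+a_M)+0.2\,(c_x+c_y)\in P,\qquad b^N=(0.1,-0.2),\quad b^M=(-0.2,0.1).
\]
Its inner product with each generator of $P$ is at least $0.1=\|b\|^2$, so it is the shortest vector in $P$. It is also a violation. It satisfies alignment and differentiation, and $b^N+b^M=(-0.1,-0.1)$.
\end{example}

\begin{remark}\label{rem:farkas}
One could also deduce Theorem \ref{thm:main} by applying Farkas' lemma or Motzkin's theorem to \eqref{eq:viol}. This would move the difficulty into the citation, since Farkas' lemma is itself a special case of Theorem \ref{thm:main}, already with two groups. We verify this in Appendix \ref{app:farkas}.
\end{remark}

\subsection{Identification}

The ideal point $v_i$ is \textbf{point identified} if exactly one element of $\Delta(X)$ satisfies \eqref{eq:lim}, with suitable weights, in all of $i$'s groups. Let $U^N=\operatorname{span}\{p_i^N-p_j^N\mid j\in N\setminus i\}$. The change of variables used for Theorem \ref{thm:main} also gives a two-line proof of CMT's identification theorem.

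\begin{theorem}[CMT, Theorem 2]\label{thm:ident}
Let the dataset be consistent with GLM. If no non-zero vector of $\sum_{N\in\mathcal N_i}U^N$ lies in $U^M$ for every $M\in\mathcal N_i$, then $v_i$ is point identified.
\end{theorem}

\section{Extensions}\label{sec:ext}

The shortest vector argument uses only two facts about $D$. The set is finite, and the coordinates in each block of each of its vectors add up to zero. Other choices of $D$ therefore characterize other models.

\subsection{Luce Linear-in-Means}

The Luce model requires $\pi_i^N(j)=w_i(j)/\sum_{m\in N}w_i(m)$ for some $w_i\in\Delta(\mathcal A)$ with $w_i(i)>0$. CMT treat it by a separate argument based on Motzkin's theorem.

\begin{theorem}[CMT, Theorem 3]\label{thm:luce}
A dataset is consistent with the Luce model if and only if no agent $i$ has a family $\{b^N\}_{N\in\mathcal N_i}$ that satisfies alignment, has negative sum, and satisfies
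\[
\sum_{N\in\mathcal N_i\cap\mathcal N_j}b^N\cdot(p_i^N-p_j^N)\ge0\qquad\text{for all }j\ne i.
\]
\end{theorem}

\subsection{Uniform Model}

The uniform model requires that, within each group, an agent gives the same weight to all of their peers. Let $\bar p_{-i}^N$ be the average of $p_j^N$ over $j\in N\setminus i$, with the convention that $\bar p_{-i}^N=p_i^N$ when $N=\{i\}$.

\begin{theorem}[CMT, Theorem 4]\label{thm:uni}
Every dataset satisfies all or none of the following conditions.
\begin{enumerate}
\item It is consistent with the uniform model.
\item For every $i$, the sets $\{p_i^N+\lambda(p_i^N-\bar p_{-i}^N)\mid\lambda\ge0\}$, $N\in\mathcal N_i$, share a point of $\Delta(X)$.
\item No agent $i$ has a family $\{b^N\}_{N\in\mathcal N_i}$ that satisfies alignment, has negative sum, and satisfies $b^N\cdot(p_i^N-\bar p_{-i}^N)\ge0$ for all $N\in\mathcal N_i$.
\end{enumerate}
\end{theorem}

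\section{Related Literature}\label{sec:lit}

We have shown that one shortest vector decides whether an agent's choices fit the linear-in-means model, and that it supplies the evidence in either case. We close by relating the argument to three lines of work.

The first is the source of the results. All four theorems are due to CMT, and we know of no proof of Theorem \ref{thm:main} in the literature other than theirs. Our Lemma \ref{lem:cov} is a rearrangement of their Lemma A.1, which we prove again, and the easy direction of Theorem \ref{thm:main} is essentially their computation. Our contribution is the proof of the hard direction.

The second concerns common priors. \citet{samet} characterizes when closed convex subsets of the simplex have a common point, and so recovers the no-trade theorem of \citet{morris}. \citet{billot} prove a related result for agents with multiple priors. CMT's separation step is a polyhedral version of these results. Like Samet and CMT, we work in a product space with one block for each set. Unlike them, we never separate the sets of feasible ideal points, so we need not know that these sets are closed or polyhedral.

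The third concerns theorems of the alternative, and both of our ingredients come from it. Obtaining a certificate from the nearest point of a polytope is the classical way to prove the theorem of \citet{gordan}. See \citet{wolfe} for the optimality condition \eqref{eq:foc}, and \citet{dax} for a review of the link with least norm problems. Closest to our use of $L$ are \citet{adler} and \citet[Section 7]{stengel}. To prove Tucker's theorem, von Stengel, following Adler, eliminates the variables that can be positive in a non-negative solution of a homogeneous system and applies Gordan's theorem to the rest. \citet{adlerstengel} use the same idea algorithmically. Projecting away $L$ is a geometric form of this elimination. A different elementary route proves that finitely generated cones are closed and then derives Farkas' lemma, as in \citet{kager}. On that route, one must still dualize the model and recover the strict inequalities. We claim no new theorem of the alternative. Our observation is that, for the polytope in \eqref{eq:P}, the two classical ideas give CMT's test directly and no intermediate theorem is needed.

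\newpage
\appendix
\begin{center}{\huge\textsc{Appendix}}\end{center}

\section{Preliminary Results}\label{app:prelim}

\begin{lemma}\label{lem:cov}
Let $N\in\mathcal N_i$ and $v\in\Delta(X)$. These three statements are equivalent.
\begin{enumerate}
\item[(a)] Equation \eqref{eq:lim} holds with $v_i=v$ for some $\pi_i^N\in\Delta(N)$ with $\pi_i^N(i)>0$.
\item[(b)] $v\in co^{-1}(\Delta(p^N),p_i^N)$.
\item[(c)] $v=p_i^N+\sum_{j\in N\setminus i}\lambda_j(p_i^N-p_j^N)$ for some numbers $\lambda_j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the weights add up to one, \eqref{eq:lim} reads $\pi_i^N(i)(v-p_i^N)=\sum_{j\in N\setminus i}\pi_i^N(j)(p_i^N-p_j^N)$. To pass from (a) to (c), take $\lambda_j=\pi_i^N(j)/\pi_i^N(i)$. To pass back, take $\pi_i^N(i)=1/(1+\sum_j\lambda_j)$ and $\pi_i^N(j)=\lambda_j\pi_i^N(i)$. Statements (b) and (c) correspond under $\gamma_j=-\lambda_j$ for $j\ne i$ and $\gamma_i=1+\sum_j\lambda_j$.
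\end{proof}

\section{Omitted Proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{proof}
By Lemma \ref{lem:cov}, conditions (1) and (2) both say that, for every agent $i$,
\begin{equation}\label{eq:star}
\text{there are }v\in\Delta(X)\text{ and }k\in K\text{ with }v=p_i^N+k^N\text{ for all }N\in\mathcal N_i.
\end{equation}
Fix $i$. It remains to show that either \eqref{eq:star} holds or \eqref{eq:viol} has a solution, but not both. If \eqref{eq:star} held and $b$ solved \eqref{eq:viol}, we would have the contradiction
\[
0>\Big(\sum_Nb^N\Big)\cdot v=\sum_N\langle b,a_N\rangle+\langle b,k\rangle\ge0.
\]

To see that one of the two occurs, take $L$ and $P$ from \eqref{eq:P} and let $\Pi$ be the orthogonal projection onto $L^\perp$. The set $\Pi P$ is the convex hull of finitely many points, so it is compact and has a point $b$ of least norm. For $y\in P$, the quadratic $s\mapsto\|b+s(\Pi y-b)\|^2$ is minimized over $[0,1]$ at $s=0$, so its slope there is non-negative. Since $b\in L^\perp$, this gives
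\begin{equation}\label{eq:foc}
\langle b,y\rangle=\langle b,\Pi y\rangle\ge\|b\|^2\qquad\text{for all }y\in P.
\end{equation}

\emph{Case 1: $b\ne0$.} By \eqref{eq:foc}, $b$ has positive inner product with every $a_N$, every $c_x$, and every $d\in D\setminus L$. It is orthogonal to every $d\in D\cap L$. Hence $b$ solves \eqref{eq:viol}.

\emph{Case 2: $b=0$.} Then $P$ contains a point $\ell\in L$. Write it as a convex combination
\[
\ell=\sum_{N\in\mathcal N_i}t_Na_N+\sum_{x\in X}u(x)c_x+\sum_{d\in D\setminus L}\mu_dd,
\]
and set $k=\sum_d\mu_dd-\ell$. We have $k\in K$ because $-\ell\in K$. Block $N$ of the display reads
\begin{equation}\label{eq:block}
u=t_Np_i^N+k^N.
\end{equation}
The coordinates of $p_i^N$ add up to one and those of $k^N$ add up to zero. Hence every $t_N$ equals $\tau=\sum_xu(x)$.

Suppose $\tau=0$. Then $u$ and all $t_N$ vanish, so $k=0$ by \eqref{eq:block}. As the convex weights add up to one, $\mu_e>0$ for some $e\in D\setminus L$. But then $-\mu_ee=\sum_{d\ne e}\mu_dd-\ell\in K$, which puts $e$ in $L$, a contradiction. Thus $\tau>0$. Dividing \eqref{eq:block} by $\tau$ gives \eqref{eq:star}, with $u/\tau\in\Delta(X)$ and $k/\tau\in K$.
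\end{proof}

\subsection{Proof of Theorem \ref{thm:ident}}

\begin{proof}
By consistency, some ideal point fits all of $i$'s groups. If $v$ and $v'$ both do, then Lemma \ref{lem:cov} gives $v-v'=(v-p_i^M)-(v'-p_i^M)\in U^M$ for every $M\in\mathcal N_i$. Hence $v=v'$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:luce} and \ref{thm:uni}}

\begin{proof}
Fix $i$, and let $D\subseteq E$ be any finite set of vectors whose blocks each have coordinate sum zero. Define $K$, $L$, and $P$ from this set. The argument of Appendix \ref{app:main} shows, word for word, that \eqref{eq:star} holds if and only if \eqref{eq:viol} has no solution.

Under the substitutions in Lemma \ref{lem:cov}, Luce weights correspond to coefficients $\lambda_j=w_i(j)/w_i(i)$ that do not depend on $N$. Any non-negative $\{\lambda_j\}_{j\ne i}$ arises in this way, with $w_i(i)=1/(1+\sum_{j\ne i}\lambda_j)$ and $w_i(j)=\lambda_jw_i(i)$. So the Luce model fits agent $i$ exactly when \eqref{eq:star} holds for
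\[
D=\Big\{\sum_{N\in\mathcal N_i\cap\mathcal N_j}d_{N,j}\ \Big|\ j\ne i\Big\}.
\]
For this $D$, \eqref{eq:viol} is the system in Theorem \ref{thm:luce}.

Uniform weights correspond to coefficients $\lambda_j$ that may depend on $N$ but not on $j$. So the uniform model fits agent $i$ exactly when \eqref{eq:star} holds for
\[
D=\Big\{\frac1{|N|-1}\sum_{j\in N\setminus i}d_{N,j}\ \Big|\ N\in\mathcal N_i,\ |N|\ge2\Big\}.
\]
For this $D$, \eqref{eq:star} is condition (2) of Theorem \ref{thm:uni} for agent $i$, and \eqref{eq:viol} is the system in condition (3).
\end{proof}

\section{Relation Between Theorem \ref{thm:main} and Farkas' Lemma}\label{app:farkas}

This appendix justifies Remark \ref{rem:farkas} and is not used in the proofs above. Suppose that $h\in\mathbb R^n$ is not a non-negative combination of $g_1,\dots,g_m\in\mathbb R^n$, where $m\ge1$. Farkas' lemma asserts that some linear functional is non-negative at every $g_j$ and negative at $h$. We obtain such a functional from Theorem \ref{thm:main}.

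Let $|X|=n+1$, let $q\in\Delta(X)$ be uniform, and write $\hat z=(z,-\sum_rz_r)\in\mathbb R^X$ for $z\in\mathbb R^n$. Take the groups $S=\{0\}$ and $N=\{0,1,\dots,m\}$. For small $\delta>0$, the choices
\[
p_0^S=q+\delta\hat h,\qquad p_0^N=q,\qquad p_j^N=q-\delta\hat g_j\quad(j=1,\dots,m)
\]
lie in $\Delta(X)$. Group $S$ forces $v_0=q+\delta\hat h$. By Lemma \ref{lem:cov}, group $N$ would then make $h$ a non-negative combination of the $g_j$. So the dataset is not consistent with GLM, and some agent has a violation $b$. For an agent in only one group, alignment contradicts negative sum, so this agent is $0$.

Differentiation gives $b^N\cdot\hat g_j\ge0$ for all $j$. Negative sum and alignment give
\[
b^N\cdot(q+\delta\hat h)<-b^S\cdot(q+\delta\hat h)<0<b^N\cdot q,
\]
so $b^N\cdot\hat h<0$. The required functional is $z\mapsto b^N\cdot\hat z$.

\end{document}
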